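# Cause-specific Cox regression with causes of failure missing not at random: identification and optimal inference without a sensitivity parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

When causes of failure are missing not at random (MNAR), inference for the proportional cause-specific hazards model currently rests on a model for the missingness or on a sensitivity parameter regarded as inestimable. We show that neither is needed. We leave the missingness mechanism and the baseline hazards unrestricted. If some covariate takes enough values and acts differently on the causes, the regression coefficients are identified up to a relabelling of the causes, and we determine exactly which relabellings the data exclude. When the labels are identified, we give a root-$n$ consistent, semiparametrically efficient estimator. For any bounded covariate design we also construct a confidence region with guaranteed coverage at every sample size, even if causes are erased by an adversary. This region converges to the sharp identification region. Its size is minimax optimal for every design and every rate of missingness. With $K$ causes, continuous covariates and a fraction $\varepsilon$ of causes missing, the optimal worst-case error for the set of coefficient vectors is $\min\{\varepsilon+n^{-1/2},\,n^{-1/(4K-2)}\}$.

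## 1 Introduction

Competing risks studies often record that a failure occurred but not why. Whether the cause is recorded may depend on the cause itself, and methods that take causes to be missing at random (MAR) are then biased. An investigator in this position wants conclusions about the cause-specific hazard ratios that hold whatever the missingness mechanism.

Bakoyannis et al. (2025) describe such a study, an East African HIV cohort of 24,372 patients. For 11,823 of them it is unknown whether loss to clinic was due to death or to a gap in care. Patients who cannot be traced are thought more likely to have died than those who can.

Under MAR the problem is well understood (Goetghebeur and Ryan, 1995; Lu and Tsiatis, 2001; Bakoyannis et al., 2020). Beyond MAR, existing methods add information about the mechanism. Nevo et al. (2016) include a model for the missingness probability in the likelihood. For misclassified causes, Ha and Tsodikov (2015) and Balanos et al. (2026) use known or externally estimated error probabilities. Moreno-Betancur et al. (2015) vary a sensitivity parameter. The work closest to ours is Bakoyannis et al. (2025). They let the log odds of a cause differ between missing and complete cases by a constant $\eta$, treat $\eta$ as inestimable, and report the range of $\eta$ over which an effect stays significant. Their guarantees are asymptotic and refer to that family of mechanisms.

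In this paper we keep their hazard model and remove every assumption on the mechanism. The starting point is that the all-cause hazard is unaffected by missing causes and, under the model, is a sum of $K$ Cox hazards. We obtain four results.

1. We characterize the sharp identification region. Under a simple design condition it consists only of relabellings of the true coefficients. When it is a single point, $\eta$ is identified too.
2. We construct a confidence region that is valid in finite samples under all mechanisms and converges to the sharp region.
3. We prove that its size is minimax optimal for every bounded covariate distribution and every missingness rate, and we compute the rates.
4. We derive the semiparametric information bound and attain it, with no smoothness assumption on the baseline hazards.

The paper is organized as follows. Section 2 presents the methods and their theory, and Section 3 gives examples. Section 4 discusses related ideas and limitations. The regularity conditions and all proofs are in Appendix A.

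## 2 Methodology

### 2.1 Notation and data

Let $T$ be the failure time, $C\in\{1,\dots,K\}$ its cause, with $K\ge2$, and $U$ the censoring time. The covariate $Z\in\mathbb R^p$ has law $F$ with support $\mathcal Z$, and $U$ is independent of $(T,C)$ given $Z$. Follow-up ends at $\tau$. Put $X=T\wedge U\wedge\tau$ and $\Delta=I(T\le U\wedge\tau)$. Let $R$ indicate that the cause is recorded, and put $V=\Delta RC\in\{0,\dots,K\}$. We observe $n$ independent copies of $(X,\Delta,V,Z)$, with law $P$. Write
$$N(t)=\Delta I(X\le t),\qquad Y(t)=I(X\ge t),\qquad S(t,z)=E\{Y(t)\mid Z=z\}.$$

The cause-specific hazards are
$$\lambda_j(t;z)=\lambda_{0,j}(t)\exp(\beta_j'z),\qquad j=1,\dots,K.\tag{1}$$
The baselines are nonnegative and integrable, with integrals $\Lambda_{0,j}(t)$. The parameter $\theta=(\beta_1,\dots,\beta_K)$ lies in a compact set $\Theta$. We write $\vartheta=(b_1,\dots,b_K)$ for a generic point of $\Theta$, and $L$ for a bound on all $|b_j|$.

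Nothing is assumed about $R$. In particular, the probabilities
$$\pi_j(t,z)=P(R=1\mid X=t,\Delta=1,C=j,Z=z)$$
are arbitrary. "The model" means all laws of this form. The overall missingness rate is $\varepsilon=P(\Delta=1,R=0)$.

### 2.2 Identification region under MNAR

Where $S>0$, the data determine the all-cause hazard and the hazards of recorded causes,
$$\lambda=\sum_j\lambda_j,\qquad o_j=\pi_j\lambda_j .$$
The *sharp identification region* $B^*(P)$ is the set of $\vartheta\in\Theta$ that are the coefficients of some law in the model with observed distribution $P$. Theorem 1 shows that it is described by the constraints
$$\sum_j\bar\lambda_j(t)e^{b_j'z}=\lambda(t;z),\qquad \bar\lambda_j(t)e^{b_j'z}\ge o_j(t,z)\quad(j=1,\dots,K).\tag{2}$$
Here and below, statements about $(t,z)$ hold almost everywhere for $dt\times F$ on $[0,\tau]\times\mathcal Z$.

### 2.3 Confidence region under MNAR

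We retain $\vartheta$ if some completion of the missing causes passes a goodness-of-fit test for model (1). Rescale the covariates so that $|Z|\le1$. Indexing by multi-indices $\nu\in\mathbb N^p$, let
$$\phi(z)=e^{-1/2}\big(z^\nu/\sqrt{\nu!}\,\big)_\nu\in\ell^2,\qquad\text{so that}\quad\langle\phi(z),\phi(\tilde z)\rangle=\exp(z'\tilde z-1).$$

Call $(\vartheta,A,q)$ *admissible* if:

- $\vartheta\in\Theta$;
- $A_1,\dots,A_K$ are continuous and nondecreasing, with $A_j(0)=0$;
- $q_{ij}\ge0$, $\sum_jq_{ij}=\Delta_i$, and $q_{ij}=1$ whenever $V_i=j$.

Define
$$W_j(t)=\frac1n\sum_{i=1}^n\phi(Z_i)\Big\{q_{ij}N_i(t)-\int_0^tY_i(s)e^{b_j'Z_i}\,dA_j(s)\Big\},$$
$$Q_n(\vartheta,A,q)=\sqrt n\,\sup_{t\le\tau}\Big\{\sum_j\|W_j(t)\|^2\Big\}^{1/2}.$$
The proposed region is $\mathcal C_n=\mathcal C_n(\alpha^{-1/2})$, where
$$\mathcal C_n(c)=\Big\{\vartheta:\ \inf_{A,q}Q_n(\vartheta,A,q)\le c\Big\}.$$
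It suffices to take $A$ linear between observed times. For fixed $\vartheta$, the infimum is therefore a finite second-order cone program.

### 2.4 Efficient estimation

For $\vartheta\in\Theta$ and a probability vector $\rho\in\mathbb R^K$, let
$$x=(e^{b_j'z})_j\in\mathbb R^K,\qquad r=\rho'x,\qquad g=(\rho_je^{b_j'z}z)_j\in\mathbb R^{Kp},$$
and put
$$H(t,z;\vartheta,\rho)=\frac{g-\Pi x}{r},\qquad \Pi=E\Big\{\frac{Y(t)\,gx'}{r}\Big\}\Big[E\Big\{\frac{Y(t)\,xx'}{r}\Big\}\Big]^{-1}.\tag{3}$$
Inside the expectations, $x$, $r$ and $g$ are evaluated at $Z$. Split the sample into two halves and proceed as follows.

*Step 1.* On the first half, choose an admissible $(\tilde\theta,\tilde A,\tilde q)$ whose criterion is within 1 of its infimum.

*Step 2.* Divide $[0,\tau]$ into $2^m$ equal cells, with $2^m\asymp n^{1/4}$. On each cell, let $\tilde\rho(t)$ be the vector of increments of $\tilde A$, normalized to sum to one. If all increments vanish, use the uniform vector.

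*Step 3.* Let $\mathbb P$ denote averaging over the second half. Define $\hat H$ by (3) at $(\tilde\theta,\tilde\rho(t))$, with $\mathbb P$ in place of $E$ and Moore–Penrose inverses. Compute
$$\tilde\theta+\hat{\mathcal J}^{-1}\,\mathbb P\!\int_0^\tau\hat H\,dN,\qquad \hat{\mathcal J}=\mathbb P\!\int_0^\tau\hat H\hat H'\,dN .$$

Exchange the halves and average the two results to obtain $\hat\theta_n$ and $\hat{\mathcal J}_n$.

### 2.5 Finite-sample and asymptotic theory

Conditions C1–C4 are listed in Appendix A. C1 requires bounded covariates and adequate follow-up. C2 requires each cause to be recorded sometimes, and C4 requires each to be missing sometimes. C3 is the design condition. It is met, for example, when one covariate is continuous given the others and has a different coefficient for each cause. The other covariates may be discrete.

**Theorem 1 (identification).** *Assume $S(\tau,Z)>0$ almost surely.*

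*(a) A point $\vartheta\in\Theta$ belongs to $B^*(P)$ if and only if (2) holds for some nonnegative integrable $\bar\lambda_1,\dots,\bar\lambda_K$.*

*(b) Under C3, $B^*(P)$ consists of the points $\theta_\sigma=(\beta_{\sigma(1)},\dots,\beta_{\sigma(K)})\in\Theta$, with $\sigma$ a permutation, such that $o_j\le\lambda_{\sigma(j)}$ for all $j$.*

*(c) Assume C3 and $\pi_j\ge\pi_*>0$ for all $j$. If, for each $j\ne k$, $|\log(\lambda_j/\lambda_k)|>(K-1)\log(1/\pi_*)$ on a set of positive measure, then $B^*(P)=\{\theta\}$.*

When C3 holds and $B^*(P)=\{\theta\}$, the proof shows that the baselines are identified as well. So is
$$P(C=j\mid R=0,\Delta=1,X=t,Z=z)=\frac{\lambda_j-o_j}{\lambda-\sum_ko_k}.$$
Thus MAR given $(X,Z)$ becomes testable. The parameter $\eta$ of Bakoyannis et al. (2025) is identified, because this probability is strictly monotone in $\eta$.

**Theorem 2 (validity and sharpness).**

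*(a) If $|Z|\le1$, then $\Pr(\theta\in\mathcal C_n)\ge1-\alpha$ for every $n$. This remains true if $R_1,\dots,R_n$ are arbitrary functions of the complete data of all $n$ individuals.*

*(b) Under C1, for each fixed $c$, almost surely every limit point of points $\vartheta_n\in\mathcal C_n(c)$ lies in $B^*(P)$.*

Consider a closed hypothesis, such as that one coefficient is zero, and reject it when it does not meet $\mathcal C_n$. This test has level $\alpha$ under every mechanism. It is consistent whenever the hypothesis does not meet $B^*(P)$. Otherwise, no valid test has power above $\alpha$.

To describe the size of $\mathcal C_n$, write $e_b(z)=e^{b'z}$ and let $\|\cdot\|_F$ be the $L_2(F)$ norm. For $a\in(0,\infty)^K$, let $\mathcal N(\theta,a;s_1,s_2)$ be the set of $\vartheta\in\Theta$ for which some $\bar a\in(0,\infty)^K$ satisfies
$$\max_j\big\{|b_j-\beta_j|+|\log(\bar a_j/a_j)|\big\}\le s_1,\qquad\Big\|\sum_j\bar a_je_{b_j}-\sum_ja_je_{\beta_j}\Big\|_F\le s_2.\tag{4}$$
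The first constraint expresses the information in the recorded causes, and the second that in the all-cause hazard. Put $\bar\varepsilon=\varepsilon+n^{-1/2}$.

**Theorem 3 (optimality for every design).** *Fix $\zeta\in(0,1)$.*

*(a) There are $C$ and $n_0$, depending only on $(F,K,L,\kappa,\alpha,\zeta)$, with the following property. Under C1–C2 and for $n\ge n_0$, with probability at least $1-\zeta$,*
$$\mathcal C_n\subset\mathcal N\big(\theta,\Lambda_0(\tau);\,C\bar\varepsilon,\,Cn^{-1/2}\big),\qquad \Lambda_0=(\Lambda_{0,j})_j .$$

*(b) Let $|Z|\le1$ and $a\in[1/M,M]^K$. Let $P$ have baselines $\lambda_{0,j}=a_j\lambda_*$, where $\int_0^\tau\lambda_*=1$, and let each cause be missing completely at random with probability $\varepsilon\le1/2$. There is $c=c(K,L,M,\zeta)>0$ such that, for all $n$, every*
$$\vartheta\in\mathcal N\big(\theta,a;\,c\bar\varepsilon,\,cn^{-1/2}\big)$$
*is the coefficient vector of a law $\bar P$ in the model with missingness rate at most $\varepsilon$ and $d_{TV}(P^n,\bar P^n)\le\zeta$. Hence any region with coverage $1-\alpha$ over the model contains $\vartheta$ with $P$-probability at least $1-\alpha-\zeta$.*

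The same deterministic set appears in both bounds. No identifiability or separation is assumed, and $\mathcal C_n$ does not use $\varepsilon$.

We next evaluate the rates. Let $\mathcal P(\varepsilon)$ be the laws in the model that have covariate law $F$, satisfy C1–C2, and have missingness rate at most $\varepsilon$. Call $r_n$ the *optimal rate* for a loss $d$ over a class if both of the following hold.

- For each $\zeta$ and all large $n$, $\sup_{\vartheta\in\mathcal C_n}d(\vartheta,\theta)\le Cr_n$ with probability at least $1-\zeta$ throughout the class.
- Every estimator has loss at least $cr_n$, with probability at least $1/3$, at some law in the class.

The constants may not depend on $n$, $\varepsilon$, or the gap $\delta$ introduced below.

**Theorem 4 (minimax rates).** *Suppose that $\mathcal Z$ has nonempty interior, $\Theta=\{\vartheta:\max_j|b_j|\le L\}$, and $\kappa$ is sufficiently small.*

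*(a) For the loss $|\vartheta-\theta|$, the optimal rate over $\mathcal P(\varepsilon)$ is $\varepsilon+n^{-1/2}$.*

*(b) For the Hausdorff distance between $\{b_j\}$ and $\{\beta_j\}$, it is*
$$\min\{\varepsilon+n^{-1/2},\ n^{-1/(4K-2)}\}.$$

*(c) Let $K=2$ and $C_0\bar\varepsilon\le\delta\le\min(1,L)$, where $C_0$ is a sufficiently large constant depending on $\zeta$. Over the laws in $\mathcal P(\varepsilon)$ with $\delta\le|\beta_1-\beta_2|\le2\delta$, the optimal rate for $|\vartheta-\theta|$ is*
$$\min\Big\{\bar\varepsilon,\ \frac1{\delta\sqrt n}\Big\}+\min\Big\{\bar\varepsilon\delta,\ \frac1{\delta^2\sqrt n}\Big\}.$$

By (a) and (b), the error that does not vanish with $n$ comes only from attaching coefficient vectors to causes. Part (c) gives the cost of causes that respond similarly to the covariates.

For the last theorem, let
$$\rho_0(t)=\frac{(\lambda_{0,j}(t))_j}{\sum_k\lambda_{0,k}(t)},\qquad H_0(t,z)=H(t,z;\theta,\rho_0(t)),\qquad M(t)=N(t)-\int_0^tY(s)\lambda(s;Z)\,ds,$$
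and put $\ell=\int_0^\tau H_0(t,Z)\,dM(t)$ and $\mathcal J=E(\ell\ell')$.

**Theorem 5 (efficiency).** *Assume C1, C3 and $B^*(P)=\{\theta\}$. Then $\sup_{\vartheta\in\mathcal C_n}|\vartheta-\theta|=O_p(n^{-1/2})$, the matrix $\mathcal J$ is positive definite, $\hat{\mathcal J}_n\to\mathcal J$ in probability, and*
$$\sqrt n(\hat\theta_n-\theta)=n^{-1/2}\sum_{i=1}^n\mathcal J^{-1}\ell_i+o_p(1)\rightsquigarrow N(0,\mathcal J^{-1}).$$
*If C4 also holds, $\hat\theta_n$ is regular and semiparametrically efficient in the model.*

The efficient score $\ell$ does not involve $V$. Under C4, the recorded causes fix the labels but carry no Fisher information about $\theta$.

These results draw their strength from model (1), so it matters that they are stable when (1) is only approximate.

**Corollary 1 (approximate proportional hazards).** *Let $|Z|\le1$, and suppose the true hazards $\lambda_j^*$ satisfy only $|\lambda_j^*-\lambda_{0,j}e_{\beta_j}|\le\gamma\lambda_j^*$. Then the region $\mathcal C_n\big(\alpha^{-1/2}(2+\gamma\sqrt{2n})\big)$ contains $\theta$ with probability at least $1-\alpha$.*

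*For $\gamma$ below a positive constant, this region satisfies Theorem 3(a) with $n^{-1/2}$ replaced by $\gamma+n^{-1/2}$, including in $\bar\varepsilon$. If C3 also holds, then on the same event each of its points is within $O(\gamma+n^{-1/2})$ of a permutation of $\theta$.*

## 3 Examples

**The simulation design of Bakoyannis et al. (2025).** It has equal baselines, a standard normal covariate, $\beta_1=0.5$ and $\beta_2=-1$. Theorem 1 does not require bounded covariates, so it applies. In all four of their MNAR scenarios, $\pi_1(t,z)>0.57$ when $z\ge t$. Therefore
$$o_1/\lambda_2>0.57\,e^{1.5z}>1\qquad\text{for }z\ge\max(t,0.4).$$
This excludes exchanging the labels. The coefficients and the missingness mechanism are thus point identified in every scenario.

**Under-reported deaths without validation data.** Suppose that recorded deaths (cause 2) are correct, while any other failure may be a death or a gap in care. This is the case $\pi_1=0$. Condition C2 fails, but Theorems 1, 2 and 5 do not use it. Under C3, the coefficients are identified up to exchanging the labels. The exchange is excluded if the hazard of recorded death exceeds the hazard of a gap on a set of positive measure. It is also excluded if $\Theta$ fixes the sign of one nonzero contrast, for example that a low CD4 count raises the hazard of death more than that of a gap. The under-reporting probabilities are then identified from the main study alone.

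**A single binary covariate.** Here C3 fails. Let $K=2$, let the baselines be proportional, and assume $\beta_1\ne\beta_2$ and C4. For $\vartheta$ near $\theta$, the equality in (2) is a nonsingular system of two linear equations, and its solution satisfies the inequalities. So $B^*(P)$ contains a neighbourhood of $\theta$. Some condition like C3 is therefore needed for point identification. Theorems 2 and 3 still apply to such designs.

## 4 Discussion

Under the proportional cause-specific hazards model, valid and optimal inference requires no assumption on why causes are missing. Corollary 1 also offers a different kind of robustness interval: the range of departures $\gamma$ from the hazard model over which a conclusion holds under every missingness mechanism.

Several ingredients have precedents. Sums of parametric hazards with unobserved causes are the polyhazard models of Berger and Sun (1993) and Louzada-Neto (1999). Uniqueness of such a sum is a mixture identifiability argument of the kind given by Teicher (1963). Miao et al. (2016) use outcome models to identify nonignorable missingness in normal models. Ranging over all completions of the data is the basic device of partial identification (Manski, 2003). Adaptation to an unknown amount of MNAR missingness is studied for means by Ma et al. (2026).

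For fixed $\vartheta$, the all-cause hazard follows the additive model of Aalen (1989). The projection in (3) parallels McKeague and Sasieni (1994), and the sample splitting follows Schick (1986). The exponent $1/(4K-2)$ is the one found for finite mixtures by Heinrich and Kahn (2018), and our polynomial argument is in the style of Wu and Yang (2020). Noetherian finiteness has been used in statistics by Watanabe (2009) and Belkin and Sinha (2010). To our knowledge, Theorems 1–5 are the first results of their kind for this model with unrestricted baselines and missingness.

The results have limits. Point identification uses the hazard model for every cause. If that model is seriously wrong, a sensitivity analysis for a projection parameter, as in Bakoyannis et al. (2025), remains appropriate. The lower bound in Theorem 3 is proved at proportional baselines, which suffices for minimaxity, but other baselines may permit greater precision. The critical value $\alpha^{-1/2}$ is conservative, and the search over $\vartheta$ is not convex. We have not treated clustered data or studied numerical performance.

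## Appendix A: Proofs of Theoretical Results

Write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. The letter $C$ denotes a constant that may change between lines, and $\lesssim$ denotes inequality up to such a constant. In the following conditions, $\kappa>0$ is fixed.

- **C1.** $|Z|\le1$, $F$ is not concentrated on an affine hyperplane, and $S(\tau,Z)\ge\kappa$ almost surely.
- **C2.** $P(V=j)\ge\kappa$ for $j=1,\dots,K$.
- **C3.** Each $\lambda_{0,j}$ is positive almost everywhere. There is a vector $v$ such that $v'\beta_1,\dots,v'\beta_K$ are distinct, and such that the lines parallel to $v$ containing at least $2K$ points of $\mathcal Z$ do not all lie in one affine hyperplane.
- **C4.** $\theta$ is interior to $\Theta$, and $\pi_j\le1-\kappa$ for all $j$.

For $|Z|\le1$, let $\mathcal H$ be the closed span of $\{\phi(z):z\in\mathcal Z\}$ in $\ell^2$. Identify $h\in\mathcal H$ with the continuous function $z\mapsto\langle h,\phi(z)\rangle$ on $\mathcal Z$. Since $\mathcal Z$ is the support of $F$, this embeds $\mathcal H$ injectively in $L_2(F)$, and $\|h\|_F\le\|h\|$. The function $e_b$ is the projection onto $\mathcal H$ of $e^{1/2}(b^\nu/\sqrt{\nu!})_\nu$. Hence $\|e_0\|<2$, and $b\mapsto\langle e_b,h\rangle$ is real analytic for each $h\in\mathcal H$.

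We first give three lemmas. The first is what allows arbitrary designs and coalescing coefficients.

**Lemma 1.** *If $|Z|\le1$, there is $C=C(F,K,L)$ such that $\|f\|\le C\|f\|_F$ for all $f=\sum_{l=1}^{2K}c_le_{b_l}$ with $c_l\in\mathbb R$ and $|b_l|\le L$.*

**Proof.** Write $f_\omega$ for the sum with parameters $\omega=(c_l,b_l)_l$. By homogeneity, we may assume $|c_l|\le1$. If the claim fails, there are $\omega_i\to\omega_0$ such that $h_i=f_{\omega_i}/\|f_{\omega_i}\|$ satisfies $\|h_i\|_F\to0$. By injectivity of the embedding, every weak limit point of $(h_i)$ in $\mathcal H$ is zero. So $h_i\to0$ weakly.

The ring of germs of real analytic functions at $\omega_0$ is Noetherian (Narasimhan, 1966). Therefore the ideal generated by the germs $\omega\mapsto\langle f_\omega,h\rangle$, $h\in\mathcal H$, is generated by finitely many of them. Let these correspond to $h=k_1,\dots,k_m$, and put $t_i=\sum_l|\langle h_i,k_l\rangle|$. Then $t_i\to0$.

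For each $h\in\mathcal H$, membership in the ideal gives a constant $C_h$ with $|\langle h_i,h\rangle|\le C_ht_i$ for all large $i$. Thus the sequence $h_i/(t_i+1/i)$ is weakly bounded, while its norm tends to infinity. This contradicts the uniform boundedness principle. ∎

**Lemma 2.** *Assume C1, but not necessarily (1), and fix $\zeta\in(0,1)$. There are $C$ and $n_0$, depending only on $(F,K,L,\kappa,\zeta)$, such that for $n\ge n_0$ the following holds with probability at least $1-\zeta$. Let $1\le c\le\kappa\sqrt n/8$. Let $(\theta,A,q)$ and $(\vartheta,\bar A,\bar q)$ be any two admissible triples with $Q_n\le c$, and put $D_j(t,\cdot)=A_j(t)e_{\beta_j}-\bar A_j(t)e_{b_j}$.*

*(a) We have $A_j(\tau),\bar A_j(\tau)\le C$ and $\sup_t\|\sum_jD_j(t,\cdot)\|_F\le Cc/\sqrt n$.*

*(b) If C2 holds, then also $A_j(\tau),\bar A_j(\tau)\ge1/C$ and*
$$|b_j-\beta_j|+|\log\{\bar A_j(\tau)/A_j(\tau)\}|\le C(\varepsilon+c/\sqrt n).$$

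**Proof.** *The event.* Let
$$\Xi_n=\sup_{t\le\tau,\ |b|\le L}\big\|\mathbb G_n\{\phi(Z)Y(t)e^{b'Z}\}\big\|.$$
For a fixed multi-index $\nu$, symmetrize, order the observations by $X_i$, and apply Doob's $L_2$ inequality to the resulting Rademacher partial sums. This gives $E\sup_t\|\mathbb G_n\{\phi(Z)Z^\nu Y(t)\}\|\le4$. Expanding $e^{b'Z}$ in its power series then gives $E\,\Xi_n\le4e^{pL}$.

By the Markov and Chebyshev inequalities, for $n\ge n_0$ we have, with probability at least $1-\zeta$,
$$\Xi_n\le C,\qquad\mathbb P_nY(\tau)\ge\kappa/2,\qquad\hat\varepsilon:=\mathbb P_nI(\Delta=1,V=0)\le\varepsilon+C/\sqrt n,$$
and, under C2, $\mathbb P_nI(V=j)\ge\kappa/2$ for all $j$. We work on this event.

*Total masses.* Taking the inner product of $W_j(t)$ with $e_0$ gives
$$\Big|\mathbb P_n\{q_jN(t)\}-\int_0^t\mathbb P_n\{Y(s)e^{\beta_j'Z}\}\,dA_j(s)\Big|\le\frac{2c}{\sqrt n}.$$
Consequently, for $s<t$,
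$$\tfrac12\kappa e^{-L}\{A_j(t)-A_j(s)\}\le\mathbb P_n\{N(t)-N(s)\}+4c/\sqrt n.\tag{5}$$
So $A_j(\tau)\le C$. Under C2, the first display also gives $e^LA_j(\tau)\ge\kappa/2-\kappa/4$. The same bounds hold for $\bar A_j$.

*A bound in a weak norm.* The processes $W_j$ of the two triples differ by
$$\mathbb P_n\{\phi(Z)(q_j-\bar q_j)N(t)\}-\mathbb P_n\Big\{\phi(Z)\int_0^tY(s)\,D_j(ds,Z)\Big\}.$$
The first term has norm at most $\hat\varepsilon$, and its sum over $j$ is zero. Replacing $\mathbb P_n$ by $P$ in the second term changes it by at most $\{A_j(\tau)+\bar A_j(\tau)\}\Xi_n/\sqrt n$. Hence
$$\sup_t\Big\|\int_0^tE\{\phi(Z)S(s,Z)\,D(ds,Z)\}\Big\|\le Cs_n\tag{6}$$
holds for $D=\sum_jD_j$ with $s_n=c/\sqrt n$, and for $D=D_j$ with $s_n=\varepsilon+c/\sqrt n$.

*Inversion.* Let $f=(f_1,\dots,f_m)'$, with $m\le2K$, be an $L_2(F)$-orthonormal basis of the span of all the $e_{\beta_j}$ and $e_{b_j}$. By Lemma 1, $\|f_l\|\le C$. Write $D(t,\cdot)=f'd(t)$, where $d$ is continuous, has bounded variation, and vanishes at zero. Put
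$$G(t)=E\{f(Z)f(Z)'S(t,Z)\},\qquad w(t)=\int_0^tG(s)\,d(ds).$$
Taking inner products with the $f_l$ in (6) gives $\sup_t|w(t)|\le Cs_n$.

The matrix $G(t)$ is nonincreasing in the positive semidefinite order, and $\kappa I\le G\le I$. So $G^{-1}$ is nondecreasing, and its total variation in operator norm is at most $\operatorname{tr}G^{-1}(\tau)\le m/\kappa$. Integrating $d(t)=\int_0^tG^{-1}\,dw$ by parts yields
$$\sup_t\|D(t,\cdot)\|_F=\sup_t|d(t)|\le\frac{1+m}{\kappa}\sup_t|w(t)|\le Cs_n .$$
This proves (a).

For (b), the functions $A_j(\tau)e_{\beta_j}$ and $\bar A_j(\tau)e_{b_j}$ are bounded away from zero. Their logarithms therefore differ by at most $C(\varepsilon+c/\sqrt n)$ in $L_2(F)$. That difference is an affine function of $z$. Since $F$ is not concentrated on a hyperplane, its $L_2(F)$ norm controls its coefficients. ∎

**Lemma 3.** *Assume C3 and let $a\in(0,\infty)^K$.*

*(a) The $K(p+1)$ functions $e_{\beta_j}$ and $z_le_{\beta_j}$ are linearly independent on $\mathcal Z$.*

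*(b) If $\sum_j\bar a_je_{b_j}=\sum_ja_je_{\beta_j}$ on $\mathcal Z$, then $(\bar a_j,b_j)=(a_{\sigma(j)},\beta_{\sigma(j)})$ for some permutation $\sigma$.*

*(c) If $|Z|\le1$, then, uniformly over $\vartheta\in\Theta$ and bounded $\bar a$,*
$$\min_\sigma|\vartheta-\theta_\sigma|\lesssim\Big\|\sum_j\bar a_je_{b_j}-\sum_ja_je_{\beta_j}\Big\|_F .$$

**Proof.** Consider a function $\sum_lp_l(s)e^{c_ls}$ with distinct real $c_l$ and nonzero polynomials $p_l$. By Rolle's theorem and induction, it has fewer than $\sum_l(1+\deg p_l)$ real zeros.

For (a), suppose $\sum_j(c_j+d_j'z)e_{\beta_j}=0$ on $\mathcal Z$, and restrict to one of the lines in C3. The zero count shows that each $c_j+d_j'z$ vanishes on that line. The lines do not lie in a hyperplane, so $c_j=0$ and $d_j=0$.

For (b), the zero count on such a line shows that each of the $K$ distinct numbers $v'\beta_k$ occurs among the $v'b_j$. This defines a permutation with $v'b_j=v'\beta_{\sigma(j)}$, which is the same for all the lines. On each line, $\bar a_je_{b_j}=a_{\sigma(j)}e_{\beta_{\sigma(j)}}$. Take logarithms and use again that the lines do not lie in a hyperplane.

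For (c), suppose the ratio of the left side to the right side diverges along a sequence. Then the right side tends to zero. By (b), a subsequence of $(\bar a,\vartheta)$ converges to a permutation of $(a,\theta)$. By (a), the map $(\bar a,\vartheta)\mapsto\sum_j\bar a_je_{b_j}\in L_2(F)$ has an injective derivative at that point. This is a contradiction. ∎

### A.1 Proof of Theorem 1

(a) The observed law determines $\lambda$ and the $o_j$, so (2) is necessary. Conversely, suppose (2) holds. Keep $F$ and the censoring law, and use the hazards $\bar\lambda_je_{b_j}$. Record cause $j$ with probability $o_j/(\bar\lambda_je_{b_j})$, where $0/0=0$. This law has the same $\lambda$ and $o_j$ as $P$, and so has the same observed distribution.

(b) For almost every $t$, the equality in (2) holds $F$-almost everywhere, and hence on $\mathcal Z$ by continuity. Applying Lemma 3(b) at one such $t$ where all baselines are positive gives $\vartheta=\theta_\sigma$. Lemma 3(a) then gives $\bar\lambda_j=\lambda_{0,\sigma(j)}$ almost everywhere. The inequalities in (2) become $o_j\le\lambda_{\sigma(j)}$. The converse follows from (a).

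(c) Suppose $\theta_\sigma\in B^*(P)$ and $k=\sigma(j)\ne j$. Then $\pi_*\lambda_j\le\lambda_k$. Following the rest of the cycle of $\sigma$ from $k$ back to $j$ gives $\pi_*^{K-1}\lambda_k\le\lambda_j$. So $|\log(\lambda_j/\lambda_k)|\le(K-1)\log(1/\pi_*)$ almost everywhere, contrary to the assumption. ∎

### A.2 Proof of Theorem 2

(a) The *true triple* $(\theta,\Lambda_0,q)$, with $q_{ij}=\Delta_iI(C_i=j)$, is admissible whichever causes are erased. For this triple,
$$\sqrt n\,W_j(t)=n^{-1/2}\sum_i\phi(Z_i)M_{ij}(t),$$
where the $M_{ij}$ are the complete-data counting process martingales. So $n\sum_j\|W_j(t)\|^2$ is a submartingale. Its expectation at $\tau$ equals $E\{\|\phi(Z)\|^2N(\tau)\}\le1$. Doob's inequality gives, for the true triple,
$$\Pr(Q_n>c)\le c^{-2}\qquad(c>0).\tag{7}$$

(b) Almost surely, the empirical measure converges weakly, and the averages $\mathbb P_n\{Z^\nu Y(t)e^{b'Z}\}$ converge uniformly in $t$ and $|b|\le L$ for every $\nu$. Fix such an outcome. Suppose that, along a subsequence, $\vartheta_n\in\mathcal C_n(c)$ converges to $\vartheta$. Choose $(A_n,q_n)$ with $Q_n\le c+1$.

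Inequality (5) holds for large $n$, with $c+1$ in place of $c$. By Helly's theorem, along a further subsequence $A_{n,j}\to A_j$, where
$$A_j(t)-A_j(s)\le C\,P(s<X\le t,\ \Delta=1).$$
Thus $A_j$ is absolutely continuous, with density $\bar\lambda_j$ say, and the convergence is uniform.

Along a further subsequence, the measures $n^{-1}\sum_iq_{n,ij}\delta_{(X_i,Z_i)}$ converge weakly to measures $\mu_j$ on the compact set $[0,\tau]\times\mathcal Z$. Admissibility passes to the limit and gives
$$\mu_j\ge o_jS\,dt\,F(dz),\qquad\sum_j\mu_j=\lambda S\,dt\,F(dz).\tag{8}$$
In particular, $\mu_j$ puts no mass on any set $\{t\}\times\mathcal Z$.

Each coordinate of $W_j(t)$ tends to zero. The function $s\mapsto E\{Z^\nu S(s,Z)e^{b_j'Z}\}$ has bounded variation, so its integrals against $A_{n,j}$ converge, by integration by parts. Therefore, for all $t$ and $\nu$,
$$\int_{[0,t]\times\mathcal Z}z^\nu\,d\mu_j=\int_0^tE\{Z^\nu S(s,Z)e^{b_j'Z}\}\,\bar\lambda_j(s)\,ds .$$
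Polynomials are dense in $C(\mathcal Z)$, so $\mu_j=\bar\lambda_je_{b_j}S\,dt\,F(dz)$. Dividing (8) by $S$ gives (2). Hence $\vartheta\in B^*(P)$. ∎

### A.3 Proofs of Theorem 3 and Corollary 1

(a) By (7), the true triple has $Q_n\le(2/\zeta)^{1/2}$ with probability at least $1-\zeta/2$. Every point of $\mathcal C_n$ belongs to a triple with $Q_n\le\alpha^{-1/2}+1$. Apply Lemma 2 to these two triples, with $\zeta/2$ in place of $\zeta$, and take $\bar a=\bar A(\tau)$.

(b) Let $\bar a$ be as in (4), and assume $c\le1/4$. Let $\bar P$ have the covariate and censoring laws of $P$, and hazards $\lambda_j^\dagger=\bar a_j\lambda_*e_{b_j}$ with sum $\lambda^\dagger$. Then
$$|\log(\lambda_j^\dagger/\lambda_j)|\le c\bar\varepsilon,\qquad|\log(\lambda^\dagger/\lambda)|\le c\bar\varepsilon .$$
We use the inequality $x\log(x/y)-x+y\le(x-y)^2/y$ to bound the Kullback–Leibler divergence KL for one observation.

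Suppose first that $\varepsilon<n^{-1/2}$. Give $\bar P$ the missingness mechanism of $P$. The observed divergence is at most the complete-data divergence, so
$$\mathrm{KL}(P,\bar P)\le\sum_jE\int_0^\tau\frac{(\lambda_j-\lambda_j^\dagger)^2}{\lambda_j^\dagger}\,dt\le\frac{Cc^2}{n}.$$

Suppose next that $\varepsilon\ge n^{-1/2}$, so that $\bar\varepsilon\le2\varepsilon$. Give $\bar P$ the recorded hazards $o_j^\dagger=o_j\lambda^\dagger/\lambda$. This defines a valid mechanism, because
$$o_j^\dagger=(1-\varepsilon)\lambda_j\lambda^\dagger/\lambda\le(1-\varepsilon)e^{4c\varepsilon}\lambda_j^\dagger\le\lambda_j^\dagger .$$
The law of $V$ given $(X,\Delta,Z)$ is now the same under $P$ and $\bar P$. By the second constraint in (4),
$$\mathrm{KL}(P,\bar P)\le E\int_0^\tau\frac{(\lambda-\lambda^\dagger)^2}{\lambda^\dagger}\,dt\le\frac{Cc^2}{n}.$$

In both cases the missingness rate of $\bar P$ is at most $\varepsilon$. Pinsker's inequality gives $d_{TV}(P^n,\bar P^n)\le Cc$, which is at most $\zeta$ for small $c$. ∎

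For Corollary 1, evaluate $Q_n$ at the true triple. It is at most the supremum of the norm of the martingale in A.2, plus
$$\gamma\sqrt n\;\mathbb P_n\int_0^\tau Y\sum_j\lambda_j^*\,dt .$$
The martingale term has $L_2$ norm at most 2, by Doob's inequality. The integral is stochastically smaller than a standard exponential variable, so it has $L_2$ norm at most $\sqrt2$. Thus $Q_n$ has $L_2$ norm at most $2+\gamma\sqrt{2n}$, and Markov's inequality gives the coverage. The remaining claims follow from Lemma 2, with $c$ a constant multiple of $1+\gamma\sqrt n$, and from Lemma 3(c). ∎

### A.4 Proof of Theorem 4

Write $u=n^{-1/2}$. For the upper bounds, Theorem 3(a) lets us assume (4) with $s_1=C\bar\varepsilon$ and $s_2=Cu$. By Lemma 2, $a$ and $\bar a$ lie in a fixed compact subset of $(0,\infty)^K$. Since $\mathcal Z$ has an interior point, $\mathcal H=\ell^2$. Lemma 1 then gives, for each fixed multi-index $\nu$,
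$$\Big|\sum_j\bar a_jb_j^\nu-\sum_ja_j\beta_j^\nu\Big|\lesssim u.\tag{9}$$

For the lower bounds, we may assume $\varepsilon\le1/2$. It suffices to exhibit pairs that satisfy (4) with $s_1=c\bar\varepsilon$ and $s_2=cu$ and are separated by the claimed rate. Theorem 3(b) with $\zeta=1/3$ and the two-point argument then apply. With no censoring and small $\kappa$, both laws satisfy C1–C2. Below, $v$ is a unit vector and $c'>0$ is a small constant.

**(a)** The upper bound is part of (4). For the lower bound, take $a_j=\bar a_j=1$, $\beta_1=-\beta_2=c'\bar\varepsilon v$, and the other $\beta_j$ zero. Obtain $\vartheta$ by exchanging $\beta_1$ and $\beta_2$.

**(b)** *Upper bound.* Fix $j$ and put $h=\min_k|\beta_j-b_k|$. A union bound over a random direction gives a unit vector $v$ with $|v'(\beta_j-b_k)|\gtrsim h$ for all $k$. Put $x_k=v'b_k$ and $y_l=v'\beta_l$. We choose a nonempty set $E$ of indices such that $\prod_{k\in E}(y_l-x_k)$ has the same weak sign for all $l$.

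- If some $x_k$ lies outside the open interval $(\min_ly_l,\max_ly_l)$, take $E=\{k\}$.
- Otherwise the $K$ points $x_k$ lie in at most $K-1$ closed gaps between consecutive $y_l$. Two of them share a gap, and we let $E$ be that pair.

The polynomial
$$\psi(x)=\prod_{k\in E}(x-x_k)\prod_{k\notin E}(x-x_k)^2$$
has degree at most $2K-1$ and bounded coefficients. It vanishes at every $x_k$ and has one weak sign on the $y_l$. By (9),
$$h^{2K-1}\lesssim a_j|\psi(y_j)|\le\Big|\sum_la_l\psi(y_l)-\sum_k\bar a_k\psi(x_k)\Big|\lesssim u .$$
The same argument applies with $\theta$ and $\vartheta$ exchanged. Together with (a), this proves the upper bound.

*Lower bound.* Put
$$c_j=\prod_{k\ne j}(j^2-k^2)^{-1},\qquad x_j=j\operatorname{sign}(c_j),\qquad a_j=\bar a_j=|c_j|/j .$$
The $c_j$ are the divided-difference weights at the nodes $j^2$. Hence
$$\sum_ja_jx_j^{2l+1}=\sum_jc_jj^{2l}=0\qquad(0\le l\le K-2).$$
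Take $\beta_j=tx_jv$ and $b_j=-\beta_j$. All moments of order at most $2K-2$ agree, so the norm in (4) is $O(t^{2K-1})$. The Hausdorff distance is at least $t$. Choose $t=c'\min\{\bar\varepsilon,u^{1/(2K-1)}\}$.

**(c)** Put $w=a_1/(a_1+a_2)$ and
$$m=w\beta_1+(1-w)\beta_2,\qquad y=\sqrt{w(1-w)}\,(\beta_1-\beta_2),\qquad\xi=\frac{1-2w}{\sqrt{w(1-w)}}.$$
Then
$$\beta_1=m+y\sqrt{(1-w)/w},\qquad\beta_2=m-y\sqrt{w/(1-w)}.\tag{10}$$
The law with masses $w$ and $1-w$ at $\beta_1$ and $\beta_2$ has mean $m$. Its second and third central moments are $yy'$ and $\xi y^{\otimes3}$. Use bars for the same quantities at $(\vartheta,\bar a)$.

*Upper bound.* By (9), these three moments differ from their barred versions by $O(u)$. For large $C_0$, the first constraint in (4) gives $y'\bar y\ge0$ and $|\bar y|\lesssim\delta$. In the Frobenius norm,
$$|y-\bar y|\,|y+\bar y|\le\sqrt2\,\|yy'-\bar y\bar y'\|,$$
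so $|y-\bar y|\lesssim u/\delta$. The third moments then give $|\xi-\bar\xi|\lesssim u/\delta^3$. Since $d\xi/dw\le-4$, and using (4) again, $|w-\bar w|\lesssim\min\{\bar\varepsilon,u/\delta^3\}$. By (10),
$$|\vartheta-\theta|\lesssim u/\delta+\min\{\bar\varepsilon\delta,\ u/\delta^2\}.$$
Combining this with $|\vartheta-\theta|\lesssim\bar\varepsilon$ proves the upper bound.

*Lower bound.* Start from $a_1=a_2=1/2$, $m=0$ and $|\beta_1-\beta_2|=3\delta/2$. Keeping $m=0$ and $a_1+a_2=1$, we have $\sum_ja_je_{\beta_j}(z)=\chi(w,y'z)$, where $\chi$ is analytic and $\chi(w,x)=1+x^2/2+O(x^3)$. So $\partial_x\chi=O(\delta)$ and $\partial_w\chi=O(\delta^3)$ in the relevant range.

Increasing $|y|$ by $c'\min\{\bar\varepsilon,u/\delta\}$ preserves (4) and moves $\theta$ by that order. Increasing $w$ by $c'\min\{\bar\varepsilon,u/\delta^3\}$ also preserves (4), and by (10) moves $\theta$ by order $\min\{\bar\varepsilon\delta,u/\delta^2\}$. In both cases the gap stays in $[\delta,2\delta]$. The larger of the two displacements has the claimed order. ∎

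### A.5 Proof of Theorem 5

*Preliminary estimator.* By (7), $\tilde\theta\in\mathcal C_n(c)$ on its half-sample with probability at least $1-(c-1)^{-2}$. Theorem 2(b) therefore shows that $\tilde\theta$ is consistent. Lemma 2(a), applied to the preliminary and true triples, gives $\tilde A(\tau)=O_p(1)$ and
$$\sup_t\Big\|\sum_j\tilde A_j(t)e_{\tilde\beta_j}-\sum_j\Lambda_{0,j}(t)e_{\beta_j}\Big\|_F=O_p(n^{-1/2}).$$
At $t=\tau$, Lemma 3(c) and consistency yield $\tilde\theta-\theta=O_p(n^{-1/2})$. The same argument applies simultaneously to all points of $\mathcal C_n$. Lemma 3(a) then gives $\sup_t|\tilde A(t)-\Lambda_0(t)|=O_p(n^{-1/2})$.

Put $\Lambda_\bullet=\sum_j\Lambda_{0,j}$, and let $\rho^{(m)}$ be the cell averages of $\rho_0$ under $d\Lambda_\bullet$. By martingale convergence, $\rho^{(m)}\to\rho_0$ in $L_1(d\Lambda_\bullet)$. For nonnegative vectors $s$ and $\tilde s$,
$$|s|_1\,\Big|\frac{\tilde s}{|\tilde s|_1}-\frac{s}{|s|_1}\Big|_1\le2|\tilde s-s|_1 ,$$
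and this remains true for $\tilde s=0$ with the convention of Step 2. Apply it to the increments of $\Lambda_0$ and $\tilde A$ on each cell, and sum. This gives $\int|\tilde\rho-\rho^{(m)}|\,d\Lambda_\bullet=O_p(2^mn^{-1/2})$. Hence
$$\int_0^\tau|\tilde\rho-\rho_0|\,d\Lambda_\bullet=o_p(1).\tag{11}$$

*The weights.* The function $r$ is bounded away from zero and infinity. By C1 and Lemma 3(a), $E\{Y(t)xx'/r\}$ is uniformly positive definite for $\vartheta$ near $\theta$. So $H$ is bounded and Lipschitz in $(\vartheta,\rho)$ there, uniformly in $(t,z)$. The averages defining $\hat H$ converge uniformly in $(t,\vartheta,\rho)$. Therefore, uniformly in $t$,
$$\sup_z|\hat H(t,z)-H_0(t,z)|\le C|\tilde\rho(t)-\rho_0(t)|+o_p(1).\tag{12}$$

Write $x_0$, $r_0$ and $g_0$ for the values at $(\theta,\rho_0(t))$. Since $E(YH_0x_0')=0$,
$$\mathcal J=\int_0^\tau E(YH_0H_0'r_0)\,d\Lambda_\bullet=\int_0^\tau E(YH_0g_0')\,d\Lambda_\bullet .$$
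If $k'\mathcal Jk=0$, then for almost every $t$ the function $\sum_j\rho_{0,j}(t)(k_j'z)e_{\beta_j}$ lies in the span of the $e_{\beta_j}$. Lemma 3(a) and positivity of $\rho_0$ force $k=0$. So $\mathcal J$ is positive definite.

*Expansion.* Include the first half of the sample in the filtration at time zero. Then $\hat H$ is predictable. The least-squares normal equations give the exact identity
$$\mathbb P\{Y(t)\hat H(t,Z)\,x(Z;\tilde\theta)'\}=0 .$$
Since $\lambda(t;Z)\,dt=\rho_0(t)'x(Z;\theta)\,d\Lambda_\bullet(t)$, it follows that
$$\mathbb P\!\int\hat H\,dN=\mathbb P\!\int\hat H\,dM+\int\mathbb P\big[Y\hat H\,\rho_0'\{x(Z;\theta)-x(Z;\tilde\theta)\}\big]\,d\Lambda_\bullet .$$

By (11) and (12), the predictable variation of $\sqrt n\,\mathbb P\int(\hat H-H_0)\,dM$ tends to zero in probability. Lenglart's inequality (Andersen et al., 1993, Section II.5) shows that the first term is $\mathbb P\ell+o_p(n^{-1/2})$.

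In the second term, $\rho_0'\{x(Z;\theta)-x(Z;\tilde\theta)\}=g_0'(\theta-\tilde\theta)+O(|\tilde\theta-\theta|^2)$. By (11), (12) and the law of large numbers, that term equals $\mathcal J(\theta-\tilde\theta)+o_p(n^{-1/2})$.

Lenglart's inequality also gives $\mathbb P\int|\hat H-H_0|\,dN=o_p(1)$, so $\hat{\mathcal J}\to\mathcal J$ in probability. The estimator in Step 3 therefore equals $\theta+\mathcal J^{-1}\mathbb P\ell+o_p(n^{-1/2})$. Averaging over the two halves proves the expansion.

*Efficiency.* For $k=(k_1,\dots,k_K)\in\mathbb R^{Kp}$ and bounded functions $h_j$, consider the path
$$\lambda_{j,s}(t;z)=\lambda_j(t;z)\exp[s\{k_j'z+h_j(t)\}],\qquad o_{j,s}=o_j\,\frac{\sum_l\lambda_{l,s}}{\lambda}.$$
By C4, it lies in the model for small $|s|$. The law of $V$ given $(X,\Delta,Z)$ is constant along the path. The score is therefore
$$\int_0^\tau\frac{k'g_0+\sum_j\rho_{0,j}h_je_{\beta_j}(Z)}{r_0}\,dM ,$$
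and its covariance with $\ell$ is $\mathcal Jk$.

This covariance is unchanged if $F$, the censoring law and the missingness mechanism also vary smoothly along the path. Indeed, $\ell$ is a function of $(X,\Delta,Z)$, whose law does not involve the mechanism, and $\ell$ is orthogonal to the scores for $F$ and for censoring. So $\mathcal J^{-1}\ell$ is a gradient of $\theta$.

Finally, let $h_j$ be truncations of $-\{k'\Pi(t)\}_j/\rho_{0,j}(t)$, with $\Pi$ evaluated at $(\theta,\rho_0(t))$. By dominated convergence, the scores converge to $k'\ell$ in $L_2(P)$. Thus the gradient lies in the closed tangent space and is the efficient influence function. An estimator that is asymptotically linear with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎
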